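\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A 4-Coloring of Graphs with Maximum Degree 5\\ and Odd Girth at Least 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
The smallest open case of Reed's conjecture asserts that every triangle-free graph with maximum degree 5 is 4-colorable. In 1978, Kostochka proved this for graphs with girth at least 35. We prove it for graphs with odd girth at least 11, placing no restriction on even cycles. When the girth is at least 11, we obtain a partition of the vertices into two induced forests. The cases of odd girth 5, 7 and 9 remain open.
\end{abstract}

\section{Introduction}

A {\it $k$-coloring} of a graph gives each vertex one of $k$ colors, with different colors on adjacent vertices. The least $k$ for which one exists is the {\it chromatic number} $\chi$. The {\it girth} and the {\it odd girth} are the minimum lengths of a cycle and of an odd cycle, respectively. We write $\Delta$ for the maximum degree and $\omega$ for the clique number. All graphs are finite and simple.

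In 1998 Reed \cite{Re} conjectured that $\chi\leq\lceil(\Delta+1+\omega)/2\rceil$. For $\Delta\leq 4$ this follows from Brooks' Theorem. For $\Delta=5$, Brooks' Theorem leaves one case: every triangle-free graph with maximum degree 5 should be 4-colorable. The question is older than the conjecture. In 1970 Gr\"unbaum \cite{Gr} asked for $k$-regular $k$-chromatic graphs of arbitrarily large girth, and for $k=5$ no example is known even with girth 4.

Kostochka \cite{Ko} showed that a graph with $\Delta=5$ and girth at least 35 is 4-colorable (see also \cite[Chapter 4]{JT}). As far as we know, this bound has not been improved. A much weaker bound for odd girth follows from a theorem of Haxell, Szab\'o and Tardos \cite{HST}. They split the vertices of any graph with $\Delta=5$ into two sets that induce components of bounded order, and Berke \cite{Be} reduced their bound to 1908. Hence odd girth greater than 1908 also suffices. Goedgebeur \cite{Go} verified Reed's conjecture for triangle-free graphs with at most 24 vertices.

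Recent general results do not reach this case. The Borodin--Kostochka conjecture, proved by Wang \cite{Wa} and by Rabern and Vlessis \cite{RV}, concerns $\Delta\geq 9$. Murff and Arsiwalla \cite{MA} proved that $\chi\leq\lceil 2(\Delta+2)/3\rceil$ for $K_4$-free graphs, extending a bound of Kostochka for triangle-free graphs. For $\Delta=5$ this gives five colors. We replace girth 35 by odd girth 11. This falls short of the full case $\Delta=5$ of Reed's conjecture, since our proof does not cover odd girth 5, 7 or 9.

Throughout the paper, $G$ has maximum degree at most 5 and odd girth at least 11. We may assume that $G$ is 5-regular. Otherwise, take two copies of $G$, join each vertex of degree less than 5 to its copy, and repeat. An odd cycle of the new graph projects to an odd closed walk in $G$ that is no longer, so the odd girth does not drop.

Fix a partition of $V(G)$ into two {\it sides} with as few edges inside the sides as possible. Let $F$ be the spanning subgraph formed by these edges, and call its components {\it pieces}. The other edges are {\it cross} edges, and the {\it opposite neighbors} of a vertex are its neighbors on the other side. A vertex $v$ is {\it inner} if $d_F(v)=2$ and {\it outer} if $d_F(v)\leq 1$. It is an {\it end} if $d_F(v)=1$. We put $c(v)=5-2d_F(v)$, and we write $e(S)$ for the number of edges of $G$ with both endpoints in $S$.

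\begin{lemma}\label{cut}
(a) Every piece is a cycle or a path (possibly a single vertex).

(b) If some vertex of a set $S$ is joined to every vertex of $S$ by a path of at most four cross edges, then $2e(S)\leq\sum_{v\in S}c(v)$.

(c) An inner vertex has at most one opposite neighbor that is inner.
\end{lemma}
\textbf{Proof.} (a) If $d_F(v)\geq 3$, then moving $v$ to the other side decreases $|E(F)|$.

(b) No edge of $F$ has both endpoints in $S$, since such an edge would complete an odd closed walk of length at most 9. Move every vertex of $S$ to the other side. Then $F$ loses $\sum_{v\in S}d_F(v)$ edges and gains $\sum_{v\in S}(5-d_F(v))-2e(S)$ edges. By the choice of the partition, the gain is at least the loss.

(c) An inner vertex and two such neighbors would form a set $S$ with $2e(S)\geq 4$ and $\sum_{v\in S}c(v)=3$.
$\Box$
\smallskip

When the neighbor in (c) exists, we call it the {\it mate} of the vertex. Distinct vertices have distinct mates. Call a cycle {\it long} if it has length at least 11; thus every odd cycle of $G$ is long. By Lemma \ref{cut}, two colors for each side suffice everywhere except on pieces that are long cycles. Our main result says that long cycles can be avoided altogether.

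\begin{theorem}\label{main}
Let $G$ be a graph with maximum degree at most 5 and odd girth at least 11. Then $V(G)$ can be partitioned into two sets, neither of which contains a cycle of length at least 11. In particular, $G$ is 4-colorable. If $G$ has girth at least 11, then both sets induce forests.
\end{theorem}

We will move one vertex of each long cycle of $F$ to the other side. In Section \ref{counting}, we bound the number of vertices that attach twice to a given set of pieces. A moved vertex may close a new long cycle, which must be broken in turn; in Section \ref{chains}, we give a condition under which such chains of moves can all be made at once. In Section \ref{cover}, we find the chains.

The plan of repairing a maximum cut by moving a transversal is due to Haxell, Szab\'o and Tardos \cite{HST}. The extremal argument in Section \ref{cover} adapts Haxell's proof of her Hall-type theorem for hypergraphs \cite{Ha}.

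\section{Vertices with two neighbors in a set of pieces}
\label{counting}

A piece can be arbitrarily large, and even a single end has four opposite neighbors. Nevertheless, few inner vertices attach twice to any given set of pieces.

\begin{lemma}\label{count}
For any set of $k$ pieces, at most $5k/2$ inner vertices have two or more opposite neighbors in the union of these pieces.
\end{lemma}
\textbf{Proof.} Let $Z$ be the set of these inner vertices, and let $O$ be the set of outer vertices of the $k$ pieces. For each $z\in Z$, choose two of its opposite neighbors in the $k$ pieces. If both are outer, call $z$ a {\it link} between them. Otherwise one is the mate of $z$ and the other is some $x\in O$; in this case call $z$ a {\it flag} at $x$. For $x\in O$, let $\ell(x)$ be the number of links at $x$ plus twice the number of flags at $x$. Then $\sum_{x\in O}\ell(x)=2|Z|$.

Let $U$ consist of a vertex $x\in O$ together with any set of vertices that are joined to $x$ by links. Let $b$ be the number of links between two vertices of $U$. We claim that
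\begin{equation}\label{local}
b+\sum_{u\in U}\ell(u)\leq\sum_{u\in U}c(u).
\end{equation}
Let $a$ be the number of links with exactly one chosen neighbor in $U$, and let $f$ be the number of flags at vertices of $U$. Form $S$ from $U$ by adding these $a+b$ links, these $f$ flags, and the mates of the flags. The links and flags lie on one side, while $U$ and the mates lie on the other. So we have added $a+b+2f$ distinct inner vertices, and $e(S)\geq a+2b+2f$. Every vertex of $S$ is within four cross edges of $x$, so Lemma \ref{cut}(b) gives
$$
2(a+2b+2f)\leq a+b+2f+\sum_{u\in U}c(u).
$$
Since $\sum_{u\in U}\ell(u)=a+2b+2f$, this proves (\ref{local}).

Taking $U=\{x\}$ shows that $\ell(x)\leq 3$ for every end $x\in O$. Call such an end {\it heavy} if $\ell(x)=3$. For $x\in O$, let $h(x)$ be the number of links that join $x$ to other vertices that are heavy ends. Let $U$ consist of $x$ and these heavy ends. Each heavy end contributes 3 to both sums in (\ref{local}), so
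\begin{equation}\label{heavy}
\ell(x)+h(x)\leq c(x).
\end{equation}

Give each $x\in O$ charge $\ell(x)$. A heavy end has odd charge, so there is a link at it. Let it send charge $1/2$ across one such link. By (\ref{heavy}), a heavy end receives nothing, so it finishes with $5/2$. Any other end $x$ finishes with at most 2 if $h(x)=0$, and with at most $3-h(x)/2\leq 5/2$ otherwise. A vertex with $d_F(x)=0$ finishes with at most $c(x)=5$. Thus each piece holds charge at most 5, and $2|Z|\leq 5k$.
$\Box$

\section{Chains of moves}
\label{chains}

One kind of vertex needs separate treatment. Call an inner vertex $y$ {\it special} if all three of its opposite neighbors lie in one piece. We say that this piece is {\it reserved} by $y$.

\begin{lemma}\label{special}
Suppose $P$ is reserved by $y$. Then $P$ is a path, and the opposite neighbors of $y$ are the two ends of $P$ and the mate of $y$. No other inner vertex has two opposite neighbors in $P$.
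\end{lemma}
\textbf{Proof.} The first assertion follows from Lemma \ref{cut}(c). Let $p$ and $q$ be the ends of $P$, and let $m$ be the mate of $y$. Suppose an inner vertex $z\neq y$ has two opposite neighbors in $P$. If $z$ is adjacent to both $p$ and $q$, then Lemma \ref{cut}(b) applied to $\{y,z,p,q,m\}$ gives $10\leq 9$. Otherwise $z$ has a mate $m'$ and is adjacent to one end, say $p$. Now the set $\{p,y,z,m,m'\}$ gives $8\leq 7$.
$\Box$
\smallskip

An inner vertex is {\it movable} if it does not lie on a reserved piece. For a movable vertex $y$, let $\hat y$ be the mate of $y$ if $y$ is special, and let $\hat y=y$ otherwise. Whenever we move $y$ to the other side, we also move $\hat y$. The {\it anchors} of $y$ are the opposite neighbors of $\hat y$ other than $y$. So $y$ has two anchors if it is special and three if it is not, and no piece contains three anchors of $y$.

The mate of a special vertex is not movable, so the map $y\mapsto\hat y$ is injective. Applying Lemma \ref{count} to the vertices $\hat y$ gives the following.

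\begin{lemma}\label{anchors}
For any set of $k$ pieces, at most $5k/2$ movable vertices have two or more anchors in the union of these pieces. $\Box$
\end{lemma}

We say that $y$ {\it doubles} a piece $P$ if two anchors of $y$ lie in $P$. A vertex doubles at most one piece. By Lemma \ref{cut}(c), a doubled piece $P$ is a path. Moreover, $P$ is not reserved. If it were, then by Lemma \ref{special} it would be reserved by $\hat y$. Then $\hat y$ would be special, so $\hat y\neq y$, and its mate $y$ would lie on $P$. This contradicts the fact that $y$ is movable.

Call $y$ {\it looped} if it doubles a piece and the subpath between the two anchors forms a long cycle with $\hat y$. In this case, let $R(y)$ be the set of interior vertices of that subpath. Then $R(y)$ consists of at least 8 movable vertices. If $y$ is not looped, put $R(y)=\emptyset$.

A {\it chain} is a sequence $y_1,\ldots,y_m$ of distinct movable vertices such that $y_1$ lies on a long cycle $C$ of $F$, we have $y_{i+1}\in R(y_i)$ for $i<m$, and $y_m$ is not looped. We say that the chain {\it covers} $C$, and that $y_i$ is the {\it predecessor} of $y_{i+1}$. The {\it home} of a vertex of the chain is the set from which it was chosen: $H(y_1)=V(C)$ and $H(y_{i+1})=R(y_i)$.

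To keep different moves from combining into a cycle, we use an auxiliary graph. Its {\it nodes} are the pieces, together with a new symbol $P^*$ for each piece $P$. The {\it support} $\sigma(y)$ of a movable vertex $y$ consists of the pieces that contain an anchor of $y$, together with $P^*$ if $y$ doubles $P$. Let $s(y)$ be the number of pieces in $\sigma(y)$. We always have $|\sigma(y)|\geq 2$ and $s(y)\leq 3$. If $y$ doubles a piece, then $s(y)\leq 2$.

For a set $T$ of movable vertices, let $I(T)$ be the bipartite graph that joins each $y\in T$ to the nodes in $\sigma(y)$. A {\it system} is a family of disjoint chains, covering distinct cycles, whose union $T$ is such that $I(T)$ is a forest. We also write $T$ for the system itself. No two vertices of a system double the same piece $P$, since with $P$ and $P^*$ they would form a 4-cycle in $I(T)$.

\begin{lemma}\label{suffices}
Suppose a system $T$ covers every long cycle of $F$. If we move $y$ and $\hat y$ for every $y\in T$, then neither side contains a long cycle.
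\end{lemma}
\textbf{Proof.} Each piece contains at most one moved vertex. On a cycle, only the first vertex of a chain can move. On a reserved path, only the mate of the unique vertex that reserves it can move. On any other path, only the successor of the unique vertex of $T$ that doubles it can move. Hence the vertices that arrive on a given side are pairwise nonadjacent.

Let $D$ be a cycle inside one of the new sides. We map the vertices of this side to $I(T)$ as follows. An unmoved vertex goes to its piece, a special vertex of $T$ goes to the piece that it reserves, and $\hat y$ goes to $y$. An edge inside the side either has both endpoints mapped to one node, or joins some $\hat y$ to an anchor of $y$. So $D$ gives a closed walk in the forest $I(T)$, and this walk traverses each edge an even number of times. It follows that $D$ cannot use an edge $\hat yv$ when $v$ is the only anchor of $y$ in its piece.

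Thus $D$ lies in the unmoved part of a single piece $P$, together with at most one arriving vertex. That vertex is either a special $y\in T$ that reserves $P$, or $\hat y$ for some $y\in T$ that doubles $P$. In the first case, the mate of $y$ has left $P$, and the rest of $P$ forms a path with $y$; so there is no cycle. In the second case, $D$ consists of $\hat y$ and the subpath between the two anchors. If $D$ were long, then $y$ would be looped, and its successor would have left this subpath. Finally, if $D$ contains no arriving vertex, then $D=P$. This cycle is not covered by $T$, so it is not long.
$\Box$

\section{Covering every long cycle}
\label{cover}

It remains to find the system in Lemma \ref{suffices}. Suppose that none exists. Choose a system with as many chains as possible, and let $C_0$ be a long cycle of $F$ that it does not cover. In this section, $T$ ranges over all systems that have this maximum number of chains and do not cover $C_0$.

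We try to start a chain on $C_0$. If some vertices of $T$ are in the way, we try to replace them by other vertices from their homes, and so on. Lemma \ref{anchors} plays the role of Hall's condition: it guarantees that there is always another vertex to try.

For a set $K$ of nodes, let $T[K]=\{y\in T:\sigma(y)\subseteq K\}$. Call $K$ {\it closed} for $T$ if
\begin{enumerate}
\item[(i)] every $y\in T$ that lies on a path of $I(T)$ between two nodes of $K$ belongs to $T[K]$, and
\item[(ii)] if $y\in T[K]$ has a predecessor, then the predecessor belongs to $T[K]$.
\end{enumerate}
Every set of nodes has a smallest closed superset, its {\it closure}. We obtain it by repeatedly adding the supports demanded by (i) and (ii).

A {\it search} in $T$ is a sequence $x_1,\ldots,x_t$ of movable vertices, possibly empty, built as follows. Let $K_0=\emptyset$ and $A_0=V(C_0)$. For each $i\geq 1$ we require that
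\begin{equation}\label{rule}
x_i\in A_{i-1}\qquad\mbox{and}\qquad|\sigma(x_i)\cap K_{i-1}|\leq 1.
\end{equation}
Let $K_i$ be the closure of $K_{i-1}\cup\sigma(x_i)$, let $Y_i=T[K_i]\setminus T[K_{i-1}]$, and let
$$
A_i=\begin{cases}
A_{i-1}\cup\bigcup_{y\in Y_i}H(y)&\mbox{if }Y_i\neq\emptyset,\\
A_{i-1}\cup R(x_i)&\mbox{if }Y_i=\emptyset.
\end{cases}
$$
Note that $K_i$ is the union of $K_{i-1}$, $\sigma(x_i)$, and the supports of the vertices in $Y_i$. In particular, if $P^*\in K_i$, then $P\in K_i$.

The {\it signature} of the search is $(|Y_1|,\ldots,|Y_t|,\infty)$. By (\ref{rule}), the sets $K_i$ strictly increase, so there are only finitely many searches. Fix a system $T$ and a search in it whose signature is lexicographically least. We first show that this search never completes a chain, and then that it can be extended.

\begin{lemma}\label{exchange}
If $Y_j=\emptyset$, then $x_j$ is looped.
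\end{lemma}
\textbf{Proof.} Suppose $Y_j=\emptyset$ and $x_j$ is not looped. By tracing back through the definition of the sets $A_i$, we find indices $j_1<\cdots<j_r=j$ with the following properties. Each $Y_{j_a}$ is empty, and $x_{j_{a+1}}\in R(x_{j_a})$ for $a<r$. Also, either $x_{j_1}$ lies on $C_0$, or $x_{j_1}\in H(y)$ for some $y\in Y_i$ with $i<j_1$. Let $W=\{x_{j_1},\ldots,x_{j_r}\}$. The sets $W$ and $T$ are disjoint, since by (\ref{rule}) a vertex $x_{j_a}\in T$ would belong to $Y_{j_a}$.

We claim that in $I(T\cup W)$ no cycle meets $W$, and no path between two nodes of $K_{j_1-1}$ meets $W$. Suppose $Q$ is such a cycle or path, and let $x_m$ be the vertex of $W$ on $Q$ with the largest index. Deleting $W$ from $Q$ leaves paths of $I(T)$ whose endpoints lie in $K_m$. By (i), every vertex of $T$ on $Q$ belongs to $T[K_m]$, and this set equals $T[K_{m-1}]$. The other vertices of $W$ on $Q$ also have their supports in $K_{m-1}$. If $Q$ is a path, its endpoints lie in $K_{m-1}$ as well. Hence both nodes next to $x_m$ on $Q$ lie in $K_{m-1}$. This contradicts (\ref{rule}) and proves the claim. In particular, $I(T\cup W)$ is a forest.

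If $x_{j_1}$ lies on $C_0$, then $W$ is a chain, and $T\cup W$ is a system with more chains than $T$. So $x_{j_1}\in H(y)$, where $y\in Y_i$ and $i<j_1$. In the chain containing $y$, replace $y$ and all later vertices by $x_{j_1},\ldots,x_{j_r}$. This gives a system $T'$ that covers the same cycles as $T$. We show that $x_1,\ldots,x_i$ is a search in $T'$ with a smaller signature.

Let $h\leq i$. By (\ref{rule}), no vertex of $W$ has its support in $K_h$. By the claim, every path of $I(T')$ between two nodes of $K_h$ is a path of $I(T)$. The vertices of $T\cap T'$ keep their predecessors and their homes. Therefore $K_h$ is closed for $T'$, and $T'[K_h]=T[K_h]\cap T'$.

If $h<i$, then $y\notin T[K_h]$, so by (ii) no deleted vertex belongs to $T[K_h]$. Thus $T'[K_h]=T[K_h]$. Only vertices of this set are used in forming the closure of $K_{h-1}\cup\sigma(x_h)$ in $T$, so the closure in $T'$ is again $K_h$. By induction, the sets $K_h$, $Y_h$ and $A_h$ are unchanged for all $h<i$, and $x_1,\ldots,x_i$ is a search in $T'$. The closure of $K_{i-1}\cup\sigma(x_i)$ in $T'$ is contained in $K_i$. Hence $Y_i$ is replaced by a subset of $Y_i\setminus\{y\}$, and the signature decreases. This is a contradiction.
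$\Box$

\begin{lemma}\label{growth}
If $K_t$ contains exactly $k$ pieces, then $|A_t|>5k/2$.
\end{lemma}
\textbf{Proof.} Let $k_i$ be the number of pieces in $K_i\setminus K_{i-1}$. If $Y_i=\emptyset$, then $x_i$ is looped by Lemma \ref{exchange}, so $k_i\leq s(x_i)\leq 2$. If $Y_i\neq\emptyset$, we claim that
\begin{equation}\label{step}
k_i\leq 1+\sum_{y\in Y_i}s(y).
\end{equation}

Let $L=K_{i-1}\cup\sigma(x_i)$. Some vertex of $Y_i$ lies on a path of $I(T)$ between two nodes of $L$. Otherwise every vertex of $T$ on such a path, and in particular every vertex of $T[L]$, would belong to $T[K_{i-1}]$; then $L$ would be closed and $Y_i$ would be empty. Take a shortest path of this kind. It has no interior node in $L$, so all of its vertices from $T$ belong to $Y_i$.

Suppose both endpoints of the path are pieces. They are counted in $\sum_{y\in Y_i}s(y)$, but they already lie in $L$. So $k_i\leq s(x_i)+\sum_{y\in Y_i}s(y)-2$, which gives (\ref{step}). Suppose instead that one endpoint is $P^*$, and let $z\in Y_i$ be its neighbor on the path. Then $P\in L\cap\sigma(z)$, so $k_i\leq s(x_i)+\sum_{y\in Y_i}s(y)-1$. If $P^*$ were in $K_{i-1}$, then the path $P^*,z,P$ would put $z$ in $T[K_{i-1}]$. Hence $x_i$ doubles $P$ and $s(x_i)\leq 2$. Again (\ref{step}) follows.

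Let $Y=T[K_t]$, and let $n_0$ be the number of indices $i$ with $Y_i=\emptyset$. Summing over all $i$ gives
$$
k\leq 2n_0+\sum_{y\in Y}(s(y)+1).
$$
By (ii), the set $Y$ is a union of initial segments of chains; say the nonempty ones have $m_1,\ldots,m_q$ vertices. In each segment, every vertex other than the last is looped. Therefore
\begin{equation}\label{upper}
k\leq 2n_0+\sum_{a=1}^q(3m_a+1).
\end{equation}

Now $A_t$ is the union of $V(C_0)$, the sets $H(y)$ with $y\in Y$, and the sets $R(x_i)$ with $Y_i=\emptyset$. We check that these sets lie on distinct pieces. For $C_0$ and the homes, this holds because $T$ is a system that does not cover $C_0$. Suppose $Y_i=\emptyset$, and let $P$ be the path doubled by $x_i$. By (\ref{rule}), the nodes $P$ and $P^*$ are not both in $K_{i-1}$. So $P$ is not doubled by an earlier vertex of the search, or by a vertex of $T[K_{i-1}]$. By (i), a vertex of $T$ that doubled $P$ would belong to $T[K_i]=T[K_{i-1}]$. Hence no vertex of $T$ doubles $P$, and the pieces are distinct.

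The home of the first vertex of a chain has at least 11 vertices. Every other home has at least 8, and so does $R(x_i)$ when $Y_i=\emptyset$. Thus
$$
|A_t|\geq 11+8n_0+\sum_{a=1}^q(8m_a+3).
$$
Since $8\geq\frac52\cdot 2$ and $8m+3\geq\frac52(3m+1)$, the lemma follows from (\ref{upper}).
$\Box$
\smallskip

\noindent\textbf{Proof of Theorem \ref{main}.} Every vertex of $A_t$ is movable. By Lemmas \ref{anchors} and \ref{growth}, some $x\in A_t$ has at most one anchor in the pieces of $K_t$. Then $x$ doubles no piece of $K_t$, so $|\sigma(x)\cap K_t|\leq 1$. Appending $x$ to the search replaces the entry $\infty$ in its signature by a finite number, which contradicts our choice of the search.

Hence some system covers every long cycle of $F$, and Lemma \ref{suffices} gives a partition with no long cycle on either side. Every odd cycle of $G$ is long, so both sides are bipartite, and we color them with disjoint pairs of colors. If $G$ has girth at least 11, then both sides are forests.
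$\Box$

\section{Conclusion}

By Theorem \ref{main} and Brooks' Theorem, a counterexample to Reed's conjecture with $\Delta\leq 5$ must contain a cycle of length 5, 7 or 9. Likewise, a 5-regular 5-chromatic graph, as in Gr\"unbaum's problem, has girth at most 10.

The theorem also says something about larger degrees. Lov\'asz \cite{Lo} showed that if $\Delta+1\leq 6k$, then the vertices can be partitioned into $k$ sets, each inducing maximum degree at most 5. So every graph with odd girth at least 11 satisfies $\chi\leq 4\lceil(\Delta+1)/6\rceil$. When $\Delta\equiv 5\pmod 6$, this is one less than $\lceil 2(\Delta+2)/3\rceil$.

Our proof uses the odd girth to obtain both the factor $5/2$ in Lemma \ref{count} and the bound $|R(y)|\geq 8$. These meet in the inequality $8\geq 3\cdot\frac52$ at the end of Lemma \ref{growth}. If 9-cycles also had to be broken, we could guarantee only $|R(y)|\geq 6$, and the count would fail. A further idea is needed for odd girth 5, 7 and 9.

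\begin{thebibliography}{99}

\bibitem{Be} R. Berke, {\it Colorings and Transversals of Graphs}, Ph.D. thesis, ETH Z\"urich, 2008.

\bibitem{Go} J. Goedgebeur, On minimal triangle-free 6-chromatic graphs, {\it J. Graph Theory} 93 (2020), 34--48.

\bibitem{Gr} B. Gr\"unbaum, A problem in graph coloring, {\it Amer. Math. Monthly} 77 (1970), 1088--1092.

\bibitem{Ha} P. E. Haxell, A condition for matchability in hypergraphs, {\it Graphs Combin.} 11 (1995), 245--248.

\bibitem{HST} P. Haxell, T. Szab\'o and G. Tardos, Bounded size components---partitions and transversals, {\it J. Combin. Theory Ser. B} 88 (2003), 281--297.

\bibitem{JT} T. R. Jensen and B. Toft, {\it Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{Ko} A. V. Kostochka, Degree, girth and chromatic number, in {\it Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 679--696.

\bibitem{Lo} L. Lov\'asz, On decomposition of graphs, {\it Studia Sci. Math. Hungar.} 1 (1966), 237--238.

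\bibitem{MA} T. Murff and X. D. Arsiwalla, Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound, arXiv:2612.39835.

\bibitem{RV} B. Rabern and C. Vlessis, A partition proof of the Borodin--Kostochka conjecture, arXiv:2612.39535.

\bibitem{Re} B. Reed, $\omega$, $\Delta$, and $\chi$, {\it J. Graph Theory} 27 (1998), 177--212.

\bibitem{Wa} H. Wang, A proof of the Borodin--Kostochka conjecture, arXiv:2612.33470.

\end{thebibliography}
\end{document}
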